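\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm1}{Theorem 1}
\newtheorem*{lemma1}{Lemma 1}
\newtheorem*{cor1}{Corollary 1}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Finite $f$-Volume without Comparison Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete manifold whose Bakry-\'Emery Ricci tensor has a positive
lower bound has finite $f$-volume and finite fundamental group. We give
a short proof that needs neither comparison geometry nor the heat flow.
For one fixed cutoff function $\chi$, the solutions of
$u-t\triangle_f u=\chi$ are bounded in $L^2$, while Bochner's formula
forces their lower limit as $t\to\infty$ to be at least $1/2$
everywhere. Hence the constants are square integrable. No bound on the
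Ricci curvature is assumed.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold without boundary, and let
$f$ be a smooth function on it. The triple $(M,g,f)$ carries the measure
$d\mu=e^{-f}dv_g$, called the $f$-volume, and the Bakry-\'Emery Ricci
tensor $Rc_f=Rc+\nabla^2f$; see \cite{BE} and \cite{L} for background.
Our subject is the following analogue of Myers' theorem. It applies in
particular to shrinking Ricci solitons, for which $Rc_f=\lambda g$.

\begin{thm1}
Suppose that $g$ is complete and that $Rc_f\geq\lambda g$ for a constant
$\lambda>0$. Then $\mu(M)<\infty$, and $\pi_1(M)$ is a finite group.
\end{thm1}

\begin{remark}
The statement is known, and only the proof is at issue here. Naber
\cite[Theorem 1]{N} proved it for bounded $Rc$, using the second
variation formula and Bishop's comparison. The version above is in the
work of Bakry \cite{B}, X.-M.~Li \cite{Li}, Morgan \cite{M} and
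Wei--Wylie \cite{WW}. Wylie \cite{W} extended the conclusion about
$\pi_1$ to vector fields that are not gradients.
\end{remark}

The shortest proof we know of is that of \cite{M} and \cite{WW}, which
integrates a Riccati inequality twice along minimizing geodesics. It
rests on the structure theory of the distance function: Jacobi fields,
the cut locus, integration in polar coordinates and the first variation
of area. The proof in \cite{Li}, following \cite{B}, uses the heat
semigroup instead. It needs essential self-adjointness, the spectral
theorem, the constancy of $L^2$ harmonic functions, the commutation of
$d$ with the semigroup, and a Feynman--Kac bound on one-forms.

The proof below keeps Bakry's idea of testing against a fixed bump
function, but it uses nothing from either list. Like both of those
proofs it uses Bochner's formula. Apart from that it needs only cutoff
functions and the existence of a smooth solution to one coercive linear
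equation, for the following operator.

\begin{definition}
The $f$-Laplacian is
$\triangle_fu=\operatorname{tr}\nabla^2u-\langle\nabla f,\nabla u\rangle$.
\end{definition}

\begin{remark}
Compared with \cite{WW}, the saving is in the supporting theory, all of
which is replaced by the Riesz representation theorem and interior
regularity. For a reader who takes that theory for granted, the two
arguments are of similar length.
\end{remark}

\section{Proof of Theorem 1}

Integrals are taken against $\mu$, and over $M$ unless otherwise marked.
We first state the textbook facts that will be used. If $\psi$ is
Lipschitz with compact support and $u$ is smooth near that support, then
\begin{equation}\label{parts}
\int\psi\,\triangle_fu=-\int\langle\nabla\psi,\nabla u\rangle .
\end{equation}
Bochner's formula for a smooth function $u$ is
\begin{equation}\label{bochner}
\tfrac12\triangle_f|\nabla u|^2=|\nabla^2u|^2
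+\langle\nabla u,\nabla\triangle_fu\rangle+Rc_f(\nabla u,\nabla u).
\end{equation}
A weak solution of a linear elliptic equation with smooth coefficients
and smooth right side is smooth \cite[Corollary 8.11]{GT}. Finally, if
$g$ is complete, then each compact set $K$ has \emph{cutoffs}, meaning
functions in $C_c^\infty(M)$ equal to $1$ on $K$, whose gradients are
uniformly as small as we like. To get one, mollify
$\min\{1,(2-s\,d(\cdot,K))^+\}$ for a small $s>0$. This is our only use
of completeness.

The curvature enters through one gradient estimate.

\begin{lemma1}
Assume the hypotheses of Theorem 1. Let $\varepsilon>0$, and let
$\chi\in C_c^\infty(M)$ satisfy $|\nabla\chi|\leq\lambda\varepsilon$.
For each $t>0$ the equation $u-t\triangle_fu=\chi$ has a smooth solution
$u=u_t$ with
\[
\int u^2\leq\int\chi^2
\qquad\text{and}\qquad
|\nabla u|\leq\frac{\varepsilon}{t}.
\]
\end{lemma1}

\begin{proof}
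The Riesz representation theorem gives $u\in W^{1,2}(M,\mu)$ such that
\[
\int u\psi+t\int\langle\nabla u,\nabla\psi\rangle=\int\chi\psi
\qquad\text{for all }\psi\in W^{1,2}(M,\mu).
\]
This $u$ is a weak solution, hence smooth. Taking $\psi=u$ and applying
Cauchy--Schwarz gives the first bound.

Put $w=|\nabla u|\in L^2(\mu)$. Where $w>0$, the left side of
(\ref{bochner}) equals $w\triangle_fw+|\nabla w|^2$, and
$|\nabla w|\leq|\nabla^2u|$. Since
$t\nabla\triangle_fu=\nabla u-\nabla\chi$, multiplying (\ref{bochner})
by $t/w$ shows that there
\[
t\triangle_fw\;\geq\;w-|\nabla\chi|+\lambda tw
\;\geq\;w+\lambda(tw-\varepsilon).
\]
Let $v=(w-\varepsilon/t)^+$, a locally Lipschitz function. Then $w$ is
smooth near the support of $v$, and $v\leq t\triangle_fw$ on that
support. Let $\eta$ be a cutoff of a compact set $K$ with
$|\nabla\eta|\leq\delta$. By (\ref{parts}),
\begin{align*}
\int_Kv^2\leq t\int\eta^2v\,\triangle_fw
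&=-t\int\langle\nabla(\eta^2v),\nabla v\rangle\\
&=t\int v^2|\nabla\eta|^2-t\int|\nabla(\eta v)|^2
\;\leq\;t\delta^2\int w^2 .
\end{align*}
In the first equality we used that $\nabla w=\nabla v$ on $\{v>0\}$,
while $\nabla(\eta^2v)=0$ almost everywhere on $\{v=0\}$. Since $\delta$
and $K$ are arbitrary, $v=0$. This is the second bound.
\end{proof}

For a slowly varying $\chi$, the estimate keeps $u_t$ from tending to
zero.

\begin{cor1}
In Lemma 1 one can choose $\varepsilon$ and $\chi$, independently of
$t$, so that $\liminf_{t\to\infty}u_t(x)\geq\frac12$ for every $x\in M$.
\end{cor1}

\begin{proof}
Fix a nonnegative $\phi\in C_c^\infty(M)$ with $\int\phi=1$, and let $K$
be its support. Choose $\varepsilon>0$ with
$\varepsilon\int|\nabla\phi|\leq\frac12$, and a cutoff $\chi$ of $K$
with $|\nabla\chi|\leq\lambda\varepsilon$. The equation and the gradient
bound give
\[
\int\phi\,u_t=1-t\int\langle\nabla\phi,\nabla u_t\rangle
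\geq1-\varepsilon\int|\nabla\phi|\geq\frac12 .
\]
So $u_t\geq\frac12$ at some point of $K$. Using the gradient bound again,
we get $u_t(x)\geq\frac12-\frac{\varepsilon}{t}\max_{y\in K}d(x,y)$ for
all $x\in M$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
With $\chi$ as in Corollary 1, Fatou's lemma and the $L^2$ bound give
\[
\frac14\,\mu(M)\leq\liminf_{t\to\infty}\int u_t^2\leq\int\chi^2<\infty .
\]

The universal cover $\tilde M$, with the pullbacks of $g$ and $f$, is
complete and obeys the same curvature inequality. So its $f$-volume
$\tilde\mu(\tilde M)$ is finite as well. An evenly covered ball
$U\subset M$ has $|\pi_1(M)|$ disjoint lifts, each of $f$-volume
$\mu(U)>0$. Hence $|\pi_1(M)|\leq\tilde\mu(\tilde M)/\mu(U)<\infty$.
\end{proof}

\section{Acknowledgements}

The closest earlier argument is Bakry's \cite{B}, as presented in
\cite{Li}. The pairing of $\phi$ with a slowly varying cutoff in
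Corollary 1 is his idea, and Lemma 1 is the elliptic counterpart of the
Bakry-\'Emery gradient estimate for the heat semigroup. Lipschitz bounds
for resolvents are not new either. For example, \cite{BDRS} proves them
on $\mathbb{R}^n$, under hypotheses that already provide a finite
invariant measure. The passage from (\ref{bochner}) to an inequality for
$w$ is Kato's inequality, and the cutoff computation for $v$ is the one
in Yau's $L^2$ Liouville theorem \cite{Y}. Bounding a volume by
integrating a pointwise lower bound for a solution is familiar for the
heat equation; see \cite{P} for a recent instance. What this note
contributes is the combination of these devices into a direct proof, in
which one scalar equation does the work of the heat semigroups on
functions and on one-forms.

\end{document}
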